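\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Xb}{{\bf X}}
\newcommand{\Zb}{{\bf Z}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of Pleijel bounds]{A short proof of the Pleijel bounds\\ for sub-Riemannian Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Frank and Helffer on the asymptotic number of nodal domains for sub-Laplacians.

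In the first part we obtain their bound on equiregular manifolds, with the same constant, by blowing up a nodal domain around a point chosen by averaging.

In the second part we show that the Pleijel constant of $\mathbb H_n\times\R^k$ is less than one for all $n\geq1$ and $k\geq0$, including the four cases which they reduced to Pansu's conjecture. No isoperimetric or Sobolev inequality on the Heisenberg group is used. The argument also yields Pleijel's theorem on every closed contact manifold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Short summary}~\\
Let $\nu_\ell$ be the largest number of nodal domains of an eigenfunction belonging to the $\ell$-th eigenvalue of a given operator. One says that \emph{Pleijel's theorem holds} if $\limsup_{\ell\to\infty}\nu_\ell/\ell<1$. This property was discovered by \AA.~Pleijel \cite{Pl} for planar membranes, and P.~B\'erard and D.~Meyer \cite{BM} established it on Riemannian manifolds of dimension at least two. For sub-Laplacians the question was raised by S.~Eswarathasan and C.~Letrouit \cite{EL}.

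R.~L.~Frank and B.~Helffer \cite{FH} proved two theorems about it. One bounds $\limsup\nu_\ell/\ell$ on an equiregular manifold by constants attached to the tangent groups. The other shows that the bound is less than one for all but four of the groups $\mathbb H_n\times\R^k$. Our purpose is to prove both theorems by simpler arguments, and to remove the exceptions from the second. We take the definitions from \cite{FH}, but none of the results proved there.

\subsection{The bound on manifolds}~\\
Let $M$ be a smooth manifold of dimension $N$, let $\mu$ be a measure with smooth positive density, and let $\Xb=(X_1,\ldots,X_p)$ be smooth real vector fields. We write $\mathcal D_j(x)\subset T_xM$ for the span of their brackets of length at most $j$.

\begin{assumption}\label{ass}
The numbers $n_j=\dim\mathcal D_j(x)$ do not depend on $x$, and $n_r=N$ for some $r$.
\end{assumption}

The homogeneous dimension is $Q=\sum_{j=1}^r j(n_j-n_{j-1})$, with $n_0=0$. Let $\Omega\subset M$ be nonempty, open and relatively compact. If $M$ is closed, $\Omega=M$ is allowed. The closure of the form
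$$
q[v]=\int_M|\Xb v|^2\,d\mu=\sum_{j=1}^p\int_M (X_jv)^2\,d\mu\,,\qquad v\in C^\infty_c(\Omega)\,,
$$
defines the Dirichlet sub-Laplacian in $L^2(\Omega,\mu)$. By H\"ormander's results \cite{Ho} it has discrete spectrum $\lambda_1\leq\lambda_2\leq\ldots$, and its eigenfunctions are smooth in $\Omega$. A nodal domain of a real eigenfunction $u$ is a connected component of $\{u\neq0\}$.

The following is \cite[Theorem 4.1 and Remark 4.3]{FH}. The local Faber--Krahn and Weyl constants in it are defined in Section \ref{sec:nil}.

\begin{theorem}\label{main1}
Under Assumption \ref{ass},
$$
\limsup_{\ell\to\infty}\frac{\nu_\ell}{\ell}\leq\Big(\int_\Omega\big(c^{\rm FK}_x\big)^{-\frac Q2}\,d\mu(x)\Big)\Big(\int_\Omega c_x^{\rm Weyl}\,d\mu(x)\Big)^{-1}.
$$
\end{theorem}

Like \cite{Pl,BM,FH}, we combine Weyl's law with a lower bound on the volume of a nodal domain. The simplification concerns this lower bound. In \cite{FH} it is derived from a comparison of quadratic forms through the Rothschild--Stein calculus, the H\"older continuity of $c_x^{\rm FK}$, and a restriction theorem for Sobolev functions. We need none of these. We average over the center of a cut-off, as E.~H.~Lieb \cite{Li} did in $\R^N$, and then pass to the tangent group by compactness. The classical subelliptic estimate suffices for this.

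\subsection{The bound on groups}~\\
Let $n\geq1$, $k\geq0$ and $b_1,\ldots,b_n>0$. On $\R^n_x\times\R^n_y\times\R^k_w\times\R_z$ consider
\begin{equation}\label{eq:fields}
X_j=\partial_{x_j}-\tfrac{b_j}2\,y_j\partial_z\,,\qquad Y_j=\partial_{y_j}+\tfrac{b_j}2\,x_j\partial_z\,,\qquad W_i=\partial_{w_i}\,.
\end{equation}
These fields generate a stratified group $G$ with $Q=2n+k+2$. If all $b_j$ are equal, it is $\mathbb H_n\times\R^k$. Let $C^{\rm FK}(G)$ and $\mathcal W(G)$ be its Faber--Krahn and Weyl constants for Lebesgue measure, and put
$$
\gamma(G)=C^{\rm FK}(G)^{-\frac Q2}\,\mathcal W(G)^{-1}.
$$

\begin{theorem}\label{main2}
For each of these groups, $\gamma(G)<1$. In particular, $\gamma(\mathbb H_n\times\R^k)<1$ for all $n\geq1$ and $k\geq0$.
\end{theorem}

\begin{corollary}\label{contact}
If Assumption \ref{ass} holds with $r=2$ and $n_1=N-1$, then Pleijel's theorem holds. This includes all contact sub-Laplacians on closed manifolds.
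\end{corollary}

For $\mathbb H_n\times\R^k$ with $(n,k)\notin\{(1,0),(2,0),(3,0),(1,1)\}$, Theorem \ref{main2} is \cite[Theorem 7.2]{FH}. The proof there uses the sharp Sobolev inequality of D.~Jerison and J.~M.~Lee \cite{JL} for $n\geq3$, new isoperimetric bounds for $n=1,2$, two procedures for adding Euclidean factors, and computer calculations for $n\leq13$. Y.~Qiu \cite{Qi} shortened the monotonicity argument in the Sobolev approach and extended that approach to $H$-type groups, again with four exceptions. The verification of $\gamma<1$ for a large class of groups is listed as an open problem in \cite{FH2}.

By \cite[Proposition 7.3]{FH}, the four missing pairs $(n,k)$ would follow from Pansu's isoperimetric conjecture. A proof of that conjecture has recently been announced in a series of preprints by W.-C.~Chen, W.-T.~Kao and C.-K.~Lien; see \cite{CKL1,CKL2}. We do not rely on it.

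Our proof of Theorem \ref{main2} rests on a single Faber--Krahn bound, valid for all $n$, $k$ and $b_j$. It comes from an elementary inequality of M.~Loss and B.~Thaller \cite{LT} for constant magnetic fields, which reduces the problem to Nash's inequality in Euclidean space.

\subsection{Organization}~\\
Part 1 contains the proof of Theorem \ref{main1}. Section \ref{sec:nil} introduces the local constants, Section \ref{sec:fk} contains the blow-up argument, and Section \ref{sec:count} counts the nodal domains. In Part 2 we bound $C^{\rm FK}(G)$ in Section \ref{sec:fkg} and compare it with $\mathcal W(G)$ in Section \ref{sec:gamma}.

\part{Pleijel's bound on equiregular manifolds}

\section{The nilpotent approximation}\label{sec:nil}

\subsection{Rescaled vector fields and measures}~\\
Every point of $M$ has a neighborhood $U$ carrying a smooth frame $E_1,\ldots,E_N$ such that $E_1,\ldots,E_{n_j}$ span $\mathcal D_j$ for each $j$. We call $U$ a frame domain. Put $d_i=j$ if $n_{j-1}<i\leq n_j$, and
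$$
\delta_\epsilon\zeta=(\epsilon^{d_i}\zeta_i)_{i=1}^N\,,\qquad
\Phi_{x,\epsilon}(\zeta)=\exp\Big(\sum_{i=1}^N\epsilon^{d_i}\zeta_iE_i\Big)(x)\,.
$$
Let $x$ range over a compact subset of $U$ and $\zeta$ over a ball in $\R^N$. For all small $\epsilon>0$, the map $\Phi_{x,\epsilon}$ is a diffeomorphism of this ball onto its image. We define vector fields $X_j^{x,\epsilon}$ and a smooth positive function $a$ by
\begin{equation}\label{eq:rescale}
X_j^{x,\epsilon}(v\circ\Phi_{x,\epsilon})=\epsilon\,(X_jv)\circ\Phi_{x,\epsilon}\,,\qquad
\Phi_{x,\epsilon}^*\mu=\epsilon^Q a(x,\delta_\epsilon\zeta)\,d\zeta\,.
\end{equation}

The approximation theorem of G.~M\'etivier (\cite[Theorem 3.1]{Me}; see also \cite[Chapter 2]{Je}) can be stated as follows.
\begin{itemize}
\item The coefficients of $X_j^{x,\epsilon}$ extend smoothly in $(x,\epsilon,\zeta)$ to $\epsilon=0$.
\item The limits $\widehat X_{j,x}=X_j^{x,0}$ satisfy $\widehat X_{j,x}(w\circ\delta_t)=t\,(\widehat X_{j,x}w)\circ\delta_t$. They span the first layer of a stratified group $G_x\simeq\R^N$ with Haar measure $d\zeta$. In particular, they satisfy H\"ormander's condition.
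\end{itemize}
(The first item is usually phrased by saying that $X_j$ has weighted order at most one at $x$. Taylor's formula turns this into the form above.) We set
$$
\widehat\Xb_x=(\widehat X_{j,x})_{j=1}^p\,,\qquad \widehat\Delta_x=\sum_{j=1}^p\widehat X_{j,x}^2\,,\qquad d\widehat\mu_x=a(x,0)\,d\zeta\,.
$$
A different frame leads to an isomorphic triple $(G_x,\widehat\Delta_x,\widehat\mu_x)$. Below, $\|\cdot\|$ is the $L^2$-norm for $\mu$ on $M$ and for Lebesgue measure on $\R^N$.

\subsection{The local Weyl constant}~\\
The kernel of $\1(-\widehat\Delta_x<\lambda)$ with respect to $\widehat\mu_x$ is constant on the diagonal, and by homogeneity its value there has the form $c_x^{\rm Weyl}\lambda^{Q/2}$. This defines a positive continuous function $c_x^{\rm Weyl}$. Of M\'etivier's Weyl law \cite{Me} we need only the lower bound
$$
\liminf_{\lambda\to\infty}\lambda^{-\frac Q2}\,\#\{\ell:\ \lambda_\ell\leq\lambda\}\geq\int_\Omega c_x^{\rm Weyl}\,d\mu(x)\,.
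$$
It requires no regularity of $\partial\Omega$, since by the variational principle one may exhaust $\Omega$ from inside. It implies
\begin{equation}\label{eq:weyl}
\limsup_{\ell\to\infty}\frac{\lambda_\ell^{Q/2}}{\ell}\leq\Big(\int_\Omega c_x^{\rm Weyl}\,d\mu(x)\Big)^{-1}.
\end{equation}

\subsection{The local Faber--Krahn constant}~\\
One defines $c_x^{\rm FK}$ as the best constant in
\begin{equation}\label{eq:deffk}
\|\widehat\Xb_xw\|^2\geq c_x^{\rm FK}\,\widehat\mu_x(\omega)^{-\frac2Q}\,\|w\|^2\,,\qquad\omega\subset\R^N\text{ open},\ w\in C_c^\infty(\omega)\,.
\end{equation}
We abbreviate
$$
f(x)=\big(c_x^{\rm FK}\big)^{-\frac Q2}\,,\qquad d\mu^{\rm FK}=f\,d\mu\,.
$$

\begin{lemma}\label{basic}
The function $f$ is lower semicontinuous, and $0<f(x)\leq2^{1+Q/2}c_x^{\rm Weyl}$. Moreover, if $w\in L^2(\R^N)$ is real, has compact support and satisfies $\widehat\Xb_xw\in L^2$, then
\begin{equation}\label{eq:fkweak}
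\|w\|^Q\leq f(x)\,\widehat\mu_x(\{w\neq0\})\,\|\widehat\Xb_xw\|^Q\,.
\end{equation}
\end{lemma}

\begin{proof}
On a frame domain, $c_x^{\rm FK}$ is an infimum over pairs $(\omega,w)$ of continuous functions of $x$. Hence it is finite and upper semicontinuous.

The kernel of the projection $\Pi=\1(-\widehat\Delta_x<\lambda)$ is bounded by its diagonal value. For $w\in C_c^\infty(\omega)$ this gives $\|\Pi w\|^2\leq c_x^{\rm Weyl}\lambda^{Q/2}\widehat\mu_x(\omega)\|w\|^2$. Choose $\lambda$ so that the factor in front of $\|w\|^2$ is $\frac12$. Then $\|\widehat\Xb_xw\|^2\geq\frac\lambda2\|w\|^2$, which is the upper bound on $f$.

For the last claim, Friedrichs' lemma on mollifiers provides $w_m\in C_c^\infty$ with $w_m\to w$ and $\widehat\Xb_xw_m\to\widehat\Xb_xw$ in $L^2$. Given $t>0$, take a smooth function $\eta$ with $\eta=0$ on $[-2t,2t]$, $0\leq\eta'\leq1$ and $|\eta(s)-s|\leq3t$. We apply \eqref{eq:deffk} to $\eta(w_m)$ and $\omega=\{|w_m|>t\}$, and note that
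$$
|\omega|\leq|\{w\neq0\}|+t^{-2}\|w_m-w\|^2\,.
$$
Letting $m\to\infty$ and then $t\to0$ gives \eqref{eq:fkweak}.
\end{proof}

\section{The Faber--Krahn inequality at high energy}\label{sec:fk}

\subsection{Presentation}~\\
The next proposition is the main step towards Theorem \ref{main1}. It takes the place of the inequalities for small sets in \cite{BM} and \cite[Proposition 5.2]{FH}.

\begin{proposition}\label{fk}
Let $v_m\not\equiv0$ be real Lipschitz functions supported in a fixed compact subset of $M$, and assume that $q[v_m]\leq\Lambda_m\|v_m\|^2$ with $\Lambda_m\to\infty$. Then
$$
\liminf_{m\to\infty}\Lambda_m^{Q/2}\,\mu^{\rm FK}(\{v_m\neq0\})\geq1\,.
$$
\end{proposition}

\subsection{A compactness lemma}~\\
We need the subelliptic estimate with a constant that is stable under perturbation of the vector fields. To make this stability visible we recall J.~J.~Kohn's proof \cite{Ko}.

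\begin{lemma}\label{compact}
Let $T\subset\R^N$ be compact. Let $\Zb^m=(Z_1^m,\ldots,Z_p^m)$ be real vector fields converging in $C^\infty$, on a neighborhood of $T$, to a system $\Zb$ whose brackets of length at most $r$ span $\R^N$ at each point. Let $w_m$ be Lipschitz functions supported in $T$ with $\|w_m\|=1$ and $\|\Zb^mw_m\|\leq L$. Then a subsequence converges in $L^2$ and almost everywhere to a function $w$ with $\|\Zb w\|\leq L$.
\end{lemma}

\begin{proof}
Fix a small compact neighborhood $T'$ of $T$, and multiply all fields by a fixed cut-off that equals one near $T'$. The constants below involve only finitely many derivatives of the coefficients, so they do not depend on $m$. For $\phi\in C_c^\infty(T')$ put $S(\phi)=\|\Zb^m\phi\|+\|\phi\|$. We claim that each bracket $B$ of length $j$ of the fields $\Zb^m$ satisfies
\begin{equation}\label{eq:kohn}
\|B\phi\|_{H^{s-1}}\leq CS(\phi)\,,\qquad s=2^{1-j}\,.
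\end{equation}
This is clear for $j=1$. Assume it for $B$, let $A=Z_i^m$, and consider the operator $P=(1-\Delta)^{s/2-1}[A,B]$, where $\Delta$ is the Euclidean Laplacian. It has order $s-1\leq0$, and so do $A^*P+PA$ and $B^*P+PB$. Therefore
\begin{align*}
\|[A,B]\phi\|^2_{H^{s/2-1}}&=\langle B\phi,A^*P\phi\rangle-\langle A\phi,B^*P\phi\rangle\\
&\leq C\big(\|A\phi\|+\|\phi\|\big)\big(\|B\phi\|_{H^{s-1}}+\|\phi\|\big)\leq C'S(\phi)^2\,,
\end{align*}
which proves \eqref{eq:kohn} by induction.

For large $m$, each $\partial_{\zeta_i}$ is near $T'$ a combination of brackets of length at most $r$, with coefficients bounded in $C^\infty$. Thus $\|\phi\|_{H^\sigma}\leq CS(\phi)$ with $\sigma=2^{1-r}$. By density this applies to $w_m$, and Rellich's theorem yields the subsequence. Finally, $\Zb^mw_m\to\Zb w$ as distributions, so $\|\Zb w\|\leq L$.
\end{proof}

\subsection{Proof of Proposition \ref{fk}}~\\
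Passing to a subsequence, we may assume that the lower limit is a limit. We are then free to extract further subsequences.

\medskip
\noindent{\bf Step 1: Reduction to one frame domain.}
Choose finitely many smooth functions $\psi_\alpha$, each compactly supported in a frame domain, with $\sum_\alpha\psi_\alpha^2=1$ near the given compact set. Then
$$
\sum_\alpha q[\psi_\alpha v_m]=q[v_m]+\sum_\alpha\|v_m\Xb\psi_\alpha\|^2\leq(\Lambda_m+C)\sum_\alpha\|\psi_\alpha v_m\|^2\,.
$$
So some nonzero $\psi_\alpha v_m$ has Rayleigh quotient at most $\Lambda_m+C$, and along a subsequence $\alpha$ is fixed. Replacing $v_m$ by this function only shrinks $\{v_m\neq0\}$, and $(\Lambda_m+C)/\Lambda_m\to1$. We may therefore assume that all $v_m$ are supported in a compact subset $K$ of a frame domain $U$, and that
$$
\|v_m\|=1\,,\qquad\epsilon_m^2\,q[v_m]\leq1\,,\qquad\text{where }\epsilon_m=\Lambda_m^{-1/2}\,.
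$$
Let $K'\subset U$ be a compact neighborhood of $K$.

\medskip
\noindent{\bf Step 2: Choice of the center.}
Fix $\theta>0$. For a real $\chi\in C_c^\infty(\R^N)$ with $\|\chi\|=1$ put
$$
h_\epsilon(\zeta)=\sup_{x\in K'}|\Xb^{x,\epsilon}\chi(\zeta)|\,.
$$
By homogeneity, replacing $\chi$ by $t^{Q/2}\chi\circ\delta_t$ multiplies $\|h_0\|$ by $t$. We can thus fix $\chi$ with $\|h_0\|<\theta$, and then $\|h_\epsilon\|\leq\theta$ for small $\epsilon$. Let $T=\supp\chi$.

For $\zeta\in T$, the map $x\mapsto\Phi_{x,\epsilon}(\zeta)$ is the time-one flow of a vector field of size $O(\epsilon)$ in $C^1$. For small $\epsilon$ it maps $K'$ injectively onto a set containing $K$, with Jacobian $1+O(\epsilon)$. Hence
\begin{equation}\label{eq:average}
\int_{K'}g(\Phi_{x,\epsilon}(\zeta))\,d\mu(x)=(1+O(\epsilon))\int_Mg\,d\mu\,,
\end{equation}
uniformly in $\zeta\in T$ and in the functions $g\geq0$ that vanish outside $K$.

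Write $\epsilon=\epsilon_m$ and set $w_{m,x}=\chi\cdot(v_m\circ\Phi_{x,\epsilon})$. By \eqref{eq:rescale},
$$
|\Xb^{x,\epsilon}w_{m,x}|\leq\epsilon\,|\chi|\,\big(|\Xb v_m|\circ\Phi_{x,\epsilon}\big)+h_\epsilon\,\big(|v_m|\circ\Phi_{x,\epsilon}\big)\,.
$$
Using \eqref{eq:average} and the triangle inequality in $L^2(K'\times T)$, we find
\begin{align*}
\int_{K'}\|w_{m,x}\|^2\,d\mu(x)&=1+O(\epsilon)\,,\\
\int_{K'}\|\Xb^{x,\epsilon}w_{m,x}\|^2\,d\mu(x)&\leq(1+O(\epsilon))(1+\theta)^2\,.
\end{align*}
Consequently, for large $m$ there is $x_m\in K'$ such that
$$
\|\Xb^{x_m,\epsilon_m}w_{m,x_m}\|<(1+2\theta)\,\|w_{m,x_m}\|\,.
$$
We put $w_m=w_{m,x_m}/\|w_{m,x_m}\|$.

\medskip
\noindent{\bf Step 3: Passage to the tangent group.}
Along a subsequence $x_m\to x_0\in K'$, so that $\Xb^{x_m,\epsilon_m}\to\widehat\Xb_{x_0}$ in $C^\infty$ near $T$. By Lemma \ref{compact} we may assume that $w_m\to w$ almost everywhere, where $\|w\|=1$ and $\|\widehat\Xb_{x_0}w\|\leq1+2\theta$. By \eqref{eq:rescale},
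$$
\epsilon_m^{-Q}\mu^{\rm FK}(\{v_m\neq0\})\geq\int_{\{w_m\neq0\}}f(\Phi_{x_m,\epsilon_m}(\zeta))\,a(x_m,\delta_{\epsilon_m}\zeta)\,d\zeta\,.
$$
Almost every point of $\{w\neq0\}$ lies in $\{w_m\neq0\}$ for all large $m$. Moreover, $\Phi_{x_m,\epsilon_m}(\zeta)\to x_0$ and $f$ is lower semicontinuous. Fatou's lemma and \eqref{eq:fkweak} now give
$$
\lim_{m\to\infty}\epsilon_m^{-Q}\mu^{\rm FK}(\{v_m\neq0\})\geq f(x_0)\,\widehat\mu_{x_0}(\{w\neq0\})\geq(1+2\theta)^{-Q}\,,
$$
along a subsequence for which the limit exists. The limit in the proposition is therefore at least $(1+2\theta)^{-Q}$ for every $\theta>0$. \qed

\begin{remark}
In \cite[Lemma 5.1]{FH} the forms $q$ and $\|\widehat\Xb_x\,\cdot\,\|^2$ are compared on \emph{all} functions supported in a small ball. Testing such a comparison on rapidly oscillating functions shows that it forces $\Xb$ and $\widehat\Xb_x$ to span the same distribution throughout the ball, and Assumption \ref{ass} does not guarantee this. The proof above uses only the lower semicontinuity of the energy in the limit.
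\end{remark}

\section{Counting the nodal domains}\label{sec:count}

\subsection{Trial functions in a nodal domain}~\\
The following lemma uses a truncation in the spirit of E.~M\"uller-Pfeiffer \cite{MP}. Nothing is assumed about $\partial\Omega$ or about the zero set.

\begin{lemma}\label{nodal}
Let $D$ be a nodal domain of an eigenfunction $u$ with eigenvalue $\lambda$. Then there is a Lipschitz function $v\not\equiv0$ with compact support in $\Omega$ such that $\{v\neq0\}\subset D$ and $q[v]\leq(\lambda+1)\|v\|^2$.
\end{lemma}

\begin{proof}
We may assume that $u>0$ in $D$. Since $u$ is smooth and vanishes on $\Omega\cap\partial D$, the function $u\1_D$ is locally Lipschitz in $\Omega$. Take $\phi_m\in C_c^\infty(\Omega)$ converging to $u$ in the form norm, and set
$$
\rho_m=|u-\phi_m|\,,\qquad v_m=(u\1_D-\rho_m)_+\,.
$$
Then $\|\rho_m\|+\|\Xb\rho_m\|\to0$. The function $v_m$ is Lipschitz and vanishes outside $D\cap\supp\phi_m$, and $v_m\to u\1_D$ in $L^2$. Almost everywhere we have $\Xb v_m=\1_{\{v_m>0\}}(\Xb u-\Xb\rho_m)$. In particular $\Xb v_m$ is bounded in $L^2$. Testing the eigenvalue equation with $v_m$ gives
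$$
q[v_m]=\int_\Omega\Xb v_m\cdot(\Xb u-\Xb\rho_m)\,d\mu=\lambda\int_\Omega uv_m\,d\mu+o(1)=\lambda\|u\1_D\|^2+o(1)\,.
$$
We take $v=v_m$ with $m$ large.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}~\\
Let $m_\ell$ be the infimum of $\mu^{\rm FK}(D)$ over all nodal domains $D$ of all eigenfunctions with eigenvalue $\lambda_\ell$. Lemma \ref{nodal} and Proposition \ref{fk}, applied to nearly minimizing domains, show that
$$
\liminf_{\ell\to\infty}\lambda_\ell^{Q/2}m_\ell\geq1\,.
$$
The nodal domains of one eigenfunction are disjoint, so $\nu_\ell\,m_\ell\leq\mu^{\rm FK}(\Omega)$. Hence, for large $\ell$,
$$
\frac{\nu_\ell}\ell\leq\frac{\mu^{\rm FK}(\Omega)}{\lambda_\ell^{Q/2}m_\ell}\cdot\frac{\lambda_\ell^{Q/2}}{\ell}\,,
$$
and the theorem follows from \eqref{eq:weyl}. \qed

\begin{remark}
On a stratified group $G$ it is enough that $\Omega$ has finite measure, as in \cite[Theorem 7.1]{FH}. The spectrum is then discrete because the heat kernel is bounded. Lemma \ref{nodal} and \eqref{eq:weyl} remain valid, and \eqref{eq:fkweak} gives $(\lambda_\ell+1)^{Q/2}|D|\geq C^{\rm FK}(G)^{Q/2}$ directly. Thus $\limsup\nu_\ell/\ell\leq\gamma(G)$.
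\end{remark}

\part{Pleijel's theorem for $\mathbb H_n\times\R^k$}

\section{A bound on the Faber--Krahn constant}\label{sec:fkg}

\subsection{A bound via the Nash constant}~\\
Let $G$ be given by \eqref{eq:fields}. We write
$$
d=2n+k\,,\qquad\xi=(x,y,w)\in\R^d\,,\qquad s=\tfrac Q2=\tfrac d2+1\,.
$$
Multiplying the measure by a constant changes $C^{\rm FK}(G)^{-Q/2}$ and $\mathcal W(G)$ by the same factor. Hence $\gamma(G)$ is unchanged when $z$ is rescaled, and we normalize
\begin{equation}\label{eq:norm}
b_1^2+\cdots+b_n^2=1\,.
\end{equation}
Let $\mathcal N_d$ be the best constant in Nash's inequality on $\R^d$,
\begin{equation}\label{eq:nash}
\|\nabla v\|_2^2\geq\mathcal N_d\,\|v\|_1^{-4/d}\qquad\text{for }v\in H^1\cap L^1,\ \|v\|_2=1\,.
\end{equation}

\begin{proposition}\label{fkg}
Under the normalization \eqref{eq:norm},
$$
C^{\rm FK}(G)^{s}\geq\frac4{3\sqrt3}\,s^s\Big(\frac{2\,\mathcal N_d}d\Big)^{\frac d2}.
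$$
\end{proposition}

For a real $u\in C_c^\infty(G)$ let $\psi(\xi,\tau)$ be its unitary Fourier transform in $z$, and set
$$
v(\xi)=\Big(\int_\R u(\xi,z)^2\,dz\Big)^{\frac12},\qquad\mathcal B[u]=\iint|\tau|\,|\psi(\xi,\tau)|^2\,d\xi\,d\tau\,.
$$
The function $v$ is Lipschitz and has compact support. We shall see that the energy of $u$ controls $\|\nabla v\|_2^2$ and $\mathcal B[u]$ at the same time. The first quantity is large when $\|v\|_1$ is small. For a support of given measure, the second is large when $\|v\|_1$ is large.

\subsection{The horizontal variables}~\\
The next lemma is the inequality of Loss and Thaller \cite{LT}, integrated over $\tau$. For its use in magnetic interpolation inequalities see \cite{DELL}.

\begin{lemma}\label{lt}
For $0\leq\theta\leq1$ and each $j$,
$$
\|X_ju\|_2^2+\|Y_ju\|_2^2\geq(1-\theta^2)\big(\|\partial_{x_j}v\|_2^2+\|\partial_{y_j}v\|_2^2\big)+\theta\,b_j\,\mathcal B[u]\,.
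$$
Moreover, $\|W_iu\|_2\geq\|\partial_{w_i}v\|_2$ for each $i$.
\end{lemma}

\begin{proof}
The Fourier transform turns $X_j$ and $Y_j$ into $D_1=\partial_{x_j}-\frac i2b_j\tau y_j$ and $D_2=\partial_{y_j}+\frac i2b_j\tau x_j$, which satisfy $[D_1,D_2]=ib_j\tau$. Define $\alpha,\beta\in\R^2$ by
$$
\alpha_l+i\beta_l=\frac{\overline\psi}{|\psi|}\,D_l\psi\,,\qquad l=1,2\,,
$$
where $\psi\neq0$. On $\{\psi=0\}$ we have $D_l\psi=0$ almost everywhere, and we put $\alpha=\beta=0$ there. For fixed $\tau$, integration by parts in the commutator identity gives
$$
b_j|\tau|\int|\psi|^2\,d\xi=2\,\Big|\operatorname{Im}\int\overline{D_1\psi}\,D_2\psi\,d\xi\Big|=2\,\Big|\int(\alpha_1\beta_2-\alpha_2\beta_1)\,d\xi\Big|\leq2\int|\alpha||\beta|\,d\xi\,.
$$
Since $|\alpha|^2+|\beta|^2\geq(1-\theta^2)|\alpha|^2+2\theta|\alpha||\beta|$, it follows that
$$
\|X_ju\|_2^2+\|Y_ju\|_2^2\geq(1-\theta^2)\iint|\alpha|^2\,d\xi\,d\tau+\theta\,b_j\,\mathcal B[u]\,.
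$$
Differentiating $v^2=\int|\psi|^2\,d\tau$ gives $v\,\partial_{x_j}v=\int|\psi|\,\alpha_1\,d\tau$. By the Schwarz inequality, $(\partial_{x_j}v)^2\leq\int\alpha_1^2\,d\tau$ almost everywhere. The derivatives in $y_j$ and $w_i$ are treated in the same way.
\end{proof}

\subsection{The central variable}~\\
We also need a Faber--Krahn inequality for the square root of $-\partial_z^2$. It is known (compare \cite{BK}), and we include the short proof.

\begin{lemma}\label{line}
If $\phi\in C_c^\infty(\R)$ is real and $L=|\{\phi\neq0\}|>0$, then
$$
\int_\R|\tau|\,|\widehat\phi(\tau)|^2\,d\tau\geq\frac2L\int_\R\phi^2\,dz\,.
$$
\end{lemma}

\begin{proof}
The left side is $\mathcal E(\phi,\phi)$, where
$$
\mathcal E(\phi,g)=\frac1{2\pi}\iint\frac{(\phi(z)-\phi(z'))(g(z)-g(z'))}{(z-z')^2}\,dz\,dz'\,.
$$
It is invariant under dilations, and it does not increase when $\phi$ is replaced by the symmetric decreasing rearrangement of $|\phi|$; see \cite[Theorem 7.12 and Lemma 7.17]{LL}. It therefore suffices to prove $\mathcal E(\phi,\phi)\geq\int\phi^2\,dz$ for Lipschitz $\phi$ with compact support in $(-1,1)$.

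Let $h(z)=(1-z^2)_+^{1/2}$. Its harmonic extension to the half-plane $t>0$ is $\operatorname{Re}\sqrt{1-(z+it)^2}-t$, so $(-\partial_z^2)^{1/2}h=1$ on $(-1,1)$. Put $g=\phi^2/h$, extended by zero. Then
$$
(\phi(z)-\phi(z'))^2\geq(h(z)-h(z'))(g(z)-g(z'))\,.
$$
Indeed, the difference equals $h(z)h(z')\big(\frac\phi h(z)-\frac\phi h(z')\big)^2$ if $z,z'\in(-1,1)$, and it vanishes otherwise. Hence $\mathcal E(\phi,\phi)\geq\mathcal E(h,g)=\int g\,dz\geq\int\phi^2\,dz$.
\end{proof}

\subsection{Proof of Proposition \ref{fkg}}~\\
Let $\omega\subset G$ be open with finite measure, and let $u\in C_c^\infty(\omega)$ be real with $\|u\|_2=1$. Then $\|v\|_2=1$. The lengths $L(\xi)=|\{z:\ u(\xi,z)\neq0\}|$ satisfy $\int L\,d\xi\leq|\omega|$. Lemma \ref{line} and the Schwarz inequality give
\begin{equation}\label{eq:B}
\mathcal B[u]\geq2\int_{\{L>0\}}\frac{v^2}L\,d\xi\geq\frac{2\,\|v\|_1^2}{|\omega|}\,.
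\end{equation}

We apply Lemma \ref{lt} for each $j$ with $\theta_j=b_j/\sqrt3$. By \eqref{eq:norm},
$$
\sum_j\theta_jb_j=\frac1{\sqrt3}\,,\qquad\prod_j(1-\theta_j^2)\geq1-\sum_j\theta_j^2=\frac23\,.
$$
Summing, we obtain
$$
q[u]\geq\sum_{l=1}^da_l\,\|\partial_{\xi_l}v\|_2^2+\frac{\mathcal B[u]}{\sqrt3}
$$
with numbers $a_l>0$ whose product is at least $(2/3)^2$. A diagonal change of variables of determinant one replaces every $a_l$ by their geometric mean. Thus \eqref{eq:nash} and \eqref{eq:B} yield $q[u]\geq A+B$, where
$$
A=\Big(\frac23\Big)^{\frac2d}\mathcal N_d\,\|v\|_1^{-\frac4d}\,,\qquad B=\frac{2\,\|v\|_1^2}{\sqrt3\,|\omega|}\,.
$$
By the weighted inequality of arithmetic and geometric means, $(A+B)^s\geq s^s(2A/d)^{d/2}B$. The norm $\|v\|_1$ cancels, and we are left with
$$
q[u]^s\,|\omega|\geq\frac4{3\sqrt3}\,s^s\Big(\frac{2\,\mathcal N_d}d\Big)^{\frac d2}.
$$
This is the assertion. \qed

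\section{The Pleijel constant}\label{sec:gamma}

\subsection{The Weyl and Nash constants}~\\
By Mehler's formula, the planar Laplacian with constant magnetic field $b$ has, at time one, a heat kernel equal to $b/(4\pi\sinh b)$ on the diagonal. A Fourier transform in $z$ then gives the classical diagonal value of the heat kernel of $G$ at time one (compare \cite{Ga}). By the spectral theorem this value is also $\Gamma(s+1)\mathcal W(G)$. Hence
\begin{equation}\label{eq:W}
\mathcal W(G)=\frac{J}{2\pi\,(4\pi)^{d/2}\,\Gamma(s+1)}\,,\qquad J=\int_\R\prod_{j=1}^n\frac{b_j\tau}{\sinh(b_j\tau)}\,d\tau\,.
\end{equation}
A comparison of Taylor coefficients shows that $t^{-1}\sinh t\leq e^{t^2/6}$. In view of \eqref{eq:norm},
\begin{equation}\label{eq:J}
J\geq\sqrt{6\pi}\quad\text{for all }n\,,\qquad\quad J=\int_\R\frac{\tau\,d\tau}{\sinh\tau}=\frac{\pi^2}2\quad\text{for }n=1\,.
\end{equation}

About the Nash constant we use two classical facts:
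\begin{equation}\label{eq:N}
\mathcal N_d\geq\frac{\pi ed}2\quad\text{for all }d\,,\qquad\quad\mathcal N_2=\frac{\pi j_{1,1}^2}4\,.
\end{equation}
Here $j_{1,1}=3.8317\ldots$ is the first positive zero of the Bessel function $J_1$. The second fact is the case $d=2$ of the theorem of E.~Carlen and M.~Loss \cite{CL}. The first follows from Jensen's inequality and the Euclidean logarithmic Sobolev inequality \cite[Theorem 8.14]{LL}, which for $\|v\|_2=1$ read
$$
-2\ln\|v\|_1\leq\int v^2\ln v^2\,d\xi\leq\frac d2\ln\Big(\frac2{\pi ed}\,\|\nabla v\|_2^2\Big)\,.
$$

\subsection{Proof of Theorem \ref{main2}}~\\
Proposition \ref{fkg} and \eqref{eq:W} give
\begin{equation}\label{eq:gamma}
\frac1{\gamma(G)}\geq\frac{2J}{3\sqrt3\,\pi}\,\frac{s^s}{\Gamma(s+1)}\Big(\frac{\mathcal N_d}{2\pi d}\Big)^{s-1}\geq\frac{2J}{3\sqrt3\,\pi}\,g(s)\,,
\end{equation}
where $g(s)=s^s(e/4)^{s-1}/\Gamma(s+1)$ and the second inequality comes from \eqref{eq:N}. The function $g$ is increasing for $s\geq2$, because $(\ln\Gamma)'(s+1)<\ln(s+1)$ implies
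$$
(\ln g)'(s)>2-\ln4-\ln(1+\tfrac1s)\geq2-\ln6>0\,.
$$

\emph{Case $d\geq4$.} Here $g(s)\geq g(3)=9e^2/32$ and $J\geq\sqrt{6\pi}$. Since $e^4>54$,
$$
\gamma(G)^{-2}\geq\frac{9e^4}{128\,\pi}>1\,.
$$

\emph{Case $d=3$.} Here $n=1$, so $J=\pi^2/2$ by \eqref{eq:J}. Since $e^3>20$ and $\pi>3.14$,
$$
\gamma(G)^{-2}\geq\frac{\pi^2}{27}\,g(\tfrac52)^2=\frac{125\,\pi e^3}{7776}>\frac{7850}{7776}>1\,.
$$

\emph{Case $d=2$.} Again $J=\pi^2/2$. We insert the value of $\mathcal N_2$ into the first inequality in \eqref{eq:gamma}. Since $j_{1,1}>3.8$,
$$
\gamma(G)^{-1}\geq\frac{\pi j_{1,1}^2}{24\sqrt3}>\frac{45}{42}>1\,.
$$
This completes the proof. \qed

\subsection{Proof of Corollary \ref{contact}}~\\
Fix $x\in M$. The Lie algebra of $G_x$ has two layers, and the second has dimension one. The first carries a scalar product for which $\widehat\Delta_x$ is the sum of the squares of any orthonormal basis. The bracket is a nonzero skew-symmetric form on the first layer. Bringing it to normal form by an orthogonal transformation identifies $G_x$ and $\widehat\Delta_x$ with one of the models \eqref{eq:fields}. By Theorem \ref{main2},
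$$
\big(c_x^{\rm FK}\big)^{-\frac Q2}=\gamma(G_x)\,c_x^{\rm Weyl}<c_x^{\rm Weyl}\qquad\text{for every }x\in M\,.
$$
Both sides are integrable over $\Omega$, so the inequality between the integrals is strict. The bound in Theorem \ref{main1} is therefore less than one. \qed

\end{document}
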